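\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gumbel fluctuations of Laplacian random matrices]{A necessary and sufficient condition for Gumbel fluctuations of Laplacian random matrices}
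\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D-A$ be the Laplacian of a Wigner matrix whose atom variable $\xi$ has mean zero and unit variance. Campbell, Luh, and O'Rourke proved that its largest eigenvalue has Gumbel fluctuations when $\xi$ is sub-Gaussian, and conjectured that a finite fourth moment suffices. We prove the conjecture and find the exact condition, which is weaker and one-sided. A Gumbel limit exists under some normalization if and only if $\P(\xi>x)=o(x^{-4}\log^2x)$. The normalization of the Gaussian case is valid if and only if, in addition, $\E[\xi^2\one_{\{\xi<-x\}}]=o(1/\log x)$. We also obtain Poisson statistics, localization of the top eigenvectors, and the transition to Fr\'echet statistics for heavier tails. For the Erd\H{o}s--R\'enyi graph, we expand the algebraic connectivity in terms of the minimum degree down to the connectivity threshold, and determine the range of the Gumbel law.
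\end{abstract}

\maketitle

\section{Introduction}

For Wigner matrices it is known exactly how light the entries must be for the largest eigenvalue to behave as in the Gaussian case. Lee and Yin \cite{LY} showed that the Tracy--Widom law holds if and only if $\P(|\xi|>x)=o(x^{-4})$, where $\xi$ is an unnormalized entry. For heavier, regularly varying tails, the largest entries take over and the statistics are Poisson \cite{ABP,Sosh}. This paper finds the corresponding criterion for Laplacian matrices.

\begin{definition}
The \emph{Laplacian} of a real symmetric $n\times n$ matrix $A$ is $L_A=D_A-A$, where $D_A$ is diagonal with entries $D_{ii}=\sum_jA_{ij}$.
\end{definition}

The diagonal of $A$ cancels in $L_A$, so we always take it to be zero.

\begin{definition}
A \emph{Wigner matrix} with \emph{atom variable} $\xi$ is a symmetric $n\times n$ matrix whose entries above the diagonal are independent copies of $\xi/\sqrt n$. Here $\xi$ is real, does not depend on $n$, and satisfies $\E\xi=0$ and $\E\xi^2=1$.
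\end{definition}

Bryc, Dembo, and Jiang \cite{BDJ} identified the limiting spectral distribution of $L_A$ and showed that $\|L_A\|\sim\sqrt{2\log n}$ if $\E\xi^4<\infty$. Ding and Jiang \cite{DJ} studied the first-order behavior of the largest eigenvalue, and Bandeira \cite{Ban} compared it with the largest diagonal entry when the entries are suitably bounded. Huang and Landon \cite{HL} treated the local statistics in the bulk.

The fluctuations at the edge were determined by Campbell, Luh, and O'Rourke, first for Gaussian $\xi$ \cite{CLO1} and then for sub-Gaussian $\xi$ \cite{CLO2}. They proved that the top eigenvalues are asymptotically Poisson, and discovered that their centering exceeds that of the top diagonal entries by $1/\sqrt{2\log n}$. In \cite{CLO2} they conjectured that these results hold whenever $\E\xi^4<\infty$. We know of no earlier result on these fluctuations beyond the sub-Gaussian case.

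\subsection{Main results}
As in \cite{CLO1,CLO2}, put
\[
a_n=\sqrt{2\log n},\qquad b_n'=a_n-\frac{\log\log n+\log(4\pi)}{2a_n},\qquad b_n=b_n'+\frac1{a_n}.
\]
Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_n$, and the Gumbel law has distribution function $\exp(-e^{-x})$. The two tails of $\xi$ enter through different conditions:
\begin{gather}
\lim_{x\to\infty}\frac{x^4}{\log^2x}\,\P(\xi>x)=0,\label{eq:right}\\
\lim_{x\to\infty}(\log x)\,\E\big[\xi^2\one_{\{\xi<-x\}}\big]=0.\label{eq:left}
\end{gather}
In the next four theorems, $A=A_n$ is a Wigner matrix with atom variable $\xi$.

\begin{theorem}[Largest eigenvalue]\label{thm:main}
The sequence $a_n(\lambda_1(L_A)-b_n)$ converges in distribution to the Gumbel law if and only if \eqref{eq:right} and \eqref{eq:left} hold.
\end{theorem}

Both conditions follow from $\E\xi^4<\infty$. In fact it is enough that $\xi_+^4/\log^2(2+\xi_+)$ and $\xi_-^2\log(2+\xi_-)$ be integrable, where $\xi_\pm$ are the positive and negative parts of $\xi$. Thus even the third moment may be infinite. Condition \eqref{eq:left} affects only the centering, while no change of normalization can compensate for the failure of \eqref{eq:right}.

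\begin{theorem}[Arbitrary normalization]\label{thm:any}
The following are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:right} holds.
\item There are $\alpha_n>0$ and $\beta_n\in\R$ such that $\alpha_n(\lambda_1(L_A)-\beta_n)$ converges in distribution to the Gumbel law.
\item There are $\beta_n>0$ such that $\lambda_1(L_A)/\beta_n\to1$ in probability.
\end{enumerate}
\end{theorem}

Sufficiency in both theorems comes from a description of the whole edge. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Let $D_{(1)}\ge D_{(2)}\ge\cdots$ be the ordered diagonal entries of $L_A$, and let
\[
q_n=\inf\{t:\P(D_{11}>t)\le1/n\}.
\]

\begin{theorem}[$k$ largest eigenvalues]\label{thm:k}
Assume \eqref{eq:right} and fix $k\ge1$.
\begin{enumerate}
\item $a_n(\lambda_k(L_A)-D_{(k)})\to1$ in probability.
\item One has $q_n\sim a_n$, and in distribution
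\[
\Big(a_n\big(\lambda_j(L_A)-q_n-a_n^{-1}\big)\Big)_{j\le k}\longrightarrow(-\log\Gamma_j)_{j\le k}.
\]
\item If $\phi_k$ is a unit eigenvector for $\lambda_k(L_A)$ and $j_k$ is the position of $D_{(k)}$ on the diagonal, then $|\phi_k(j_k)|\to1$ in probability.
\item $a_n(q_n-b_n')\to0$ if and only if \eqref{eq:left} holds.
\end{enumerate}
\end{theorem}

The points $-\log\Gamma_j$ form a Poisson process of intensity $e^{-x}\,dx$. Hence, under \eqref{eq:right} and \eqref{eq:left}, the process $\sum_j\delta_{a_n(\lambda_j(L_A)-b_n)}$ converges to this Poisson process, and all three limit theorems of \cite{CLO2} for Wigner matrices hold. In particular, the fourth moment conjecture is true.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:any}, condition \eqref{eq:right} is necessary. Given \eqref{eq:right}, Theorem \ref{thm:k}(b) shows that the centering $b_n$ gives the Gumbel law exactly when $a_n(q_n-b_n')\to0$. Now apply Theorem \ref{thm:k}(d).
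\end{proof}

\begin{remark}
Replacing $\xi$ by $-\xi$ gives the results for the smallest eigenvalues. As another application, put iid weights $c_{ij}\ge0$ with mean $m$ and variance $\varsigma^2\in(0,\infty)$ on the complete graph. With probability tending to one, its spectral gap is $nm-\varsigma\sqrt n\,\lambda_1(L_A)$, where $A$ has atom variable $(m-c_{12})/\varsigma$. This variable is bounded above, so the gap has Gumbel fluctuations with no further moment assumption.
\end{remark}

The reason for \eqref{eq:right} is that one large entry $A_{ij}$ creates an eigenvalue near $2A_{ij}$, which competes with the value $a_n$ produced by the row sums. For regularly varying tails we can describe the outcome.

\begin{theorem}[Heavier tails]\label{thm:heavy}
Suppose $\P(\xi>x)$ is regularly varying of index $-\alpha$, where $2\le\alpha\le4$, and choose $t_n$ with $\binom n2\P(\xi>\sqrt n\,t_n/2)\to1$. If $a_n/t_n\to\kappa\in[0,\infty)$, then for each fixed $k$, in distribution,
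\[
\big(\lambda_j(L_A)/t_n\big)_{j\le k}\longrightarrow\big(\max\{\kappa,\Gamma_j^{-1/\alpha}\}\big)_{j\le k}.
\]
\end{theorem}

For example, in the critical case $\P(\xi>x)\sim cx^{-4}\log^2x$, the probability $\P(\lambda_1(L_A)\le ya_n)$ tends to $0$ for $y<1$ and to $\exp(-c/(2y^4))$ for $y>1$.

Our last result concerns the Erd\H{o}s--R\'enyi graph $G(n,p)$. The Gumbel law for its algebraic connectivity $\lambda_{n-1}$ was proved in \cite{CLO2} for fixed $p$. For $p$ of order $\log n/n$, the leading order of $\lambda_{n-1}$ was found by Kolokolnikov, Osting, and von Brecht \cite{KOB}; see also \cite{Ban}.

\begin{theorem}[Algebraic connectivity]\label{thm:ER}
Let $p=p_n$ satisfy $np\ge\log n$ and $n(1-p)\ge c\log n$ for a fixed $c>0$, and put $\sigma^2=np(1-p)$. Let $L_n$ be the Laplacian of $G(n,p)$, and let $d_{(1)}\le d_{(2)}\le\cdots$ be the degrees.
\begin{enumerate}
\item For each fixed $k\geq 1$,
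\[
\frac{a_n}{\sigma}\left(\lambda_{n-k}(L_n)-d_{(k)}+\frac{(1-p)\,d_{(k)}}{np-d_{(k)}}\right)\longrightarrow0\quad\text{in probability}.
\]
\item There are $\beta_n$ such that $\frac{a_n}\sigma(\beta_n-\lambda_{n-1}(L_n))$ converges in distribution to the Gumbel law if and only if $\sigma^2/\log n\to\infty$.
\item The choice $\beta_n=np-\sigma b_n$ of \cite{CLO2} is valid if and only if $\sigma^2/\log^3n\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Overview}
We follow \cite{CLO2} in studying the diagonal first and the eigenvalues second. For the second task we replace the local law of \cite{CLO2} by two inequalities for quadratic forms, whose hypotheses can be checked with second moments. No result of \cite{CLO1,CLO2} is used.
\begin{enumerate}[leftmargin=4em]
\item[Step 1:] We resample the large entries of $A$, in the spirit of \cite{LY}. This gives a matrix $W$ with small entries that is independent of the resampled positions. Large negative entries can only decrease $L_A$, which is why the left tail may be heavy.
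\item[Step 2:] We find the law of the largest row sums of $W$ by exponential tilting.
\item[Step 3:] We bound $L_A$ above by a diagonal matrix and match the bound with test vectors, to precision $o(1/a_n)$. The test vectors are centered at exceptional vertices, as in the work of Alt, Ducatez, and Knowles \cite{ADK} on sparse adjacency matrices.
\item[Step 4:] We show that if $\lambda_1(L_A)$ concentrates at any scale, then that scale is at most of order $a_n$. This forces \eqref{eq:right}.
\end{enumerate}
Sections \ref{sec:notation} and \ref{sec:tools} contain the notation, the tools, and Step 1. Steps 2, 3, and 4 occupy Sections \ref{sec:diag}, \ref{sec:proof}, and \ref{sec:nec}. Random graphs are treated in Section \ref{sec:ER}.

\section{Notation}\label{sec:notation}

Limits are taken as $n\to\infty$, possibly along a subsequence, and inequalities are asserted for large $n$. An event holds \emph{with high probability} (whp) if its probability tends to one. We write $X_n=\oP(c_n)$ if $X_n/c_n\to0$ in probability, and $X_n=\OP(c_n)$ if $X_n/c_n$ is tight. The letter $C$ denotes a constant independent of $n$, and $x\asymp y$ means $C^{-1}y\le x\le Cy$.

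Let $[n]=\{1,\dots,n\}$. For $I,J\subset[n]$, $M_{IJ}$ is the corresponding submatrix of $M$. We use $\|M\|$ for the operator norm, $|x|$ for the Euclidean norm, and $\preceq$ for the order of quadratic forms. A scalar in a matrix expression stands for that multiple of the identity. The map $A\mapsto L_A$ is linear, and
\begin{equation}\label{eq:form}
x^\T L_Ax=\sum_{i<j}A_{ij}(x_i-x_j)^2.
\end{equation}

\begin{definition}
An \emph{array} is a sequence of symmetric $n\times n$ matrices $W$ with zero diagonal, whose entries above the diagonal are independent copies of a variable $w=w_n$ with $n\E w\to0$ and $n\E w^2\to1$. It is \emph{bounded} if $-\tau_n\le w\le K/a_n$ for a constant $K$ and a sequence $\tau_n\to0$. It is \emph{regular} if it is bounded and
\begin{equation}\label{eq:regular}
n\,\E\big[w^2\min\{1,a_n|w|\}\big]\to0.
\end{equation}
\end{definition}

For an array we put
\[
h_i=\sum_jW_{ij},\qquad s_i=\sum_jW_{ij}^2,
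\]
so that $L_W=\diag(h_i)-W$. We order the row sums as $h_{(1)}\ge h_{(2)}\ge\cdots$ and let $i_k$ be the position of $h_{(k)}$, breaking ties by index.

\section{Tools}\label{sec:tools}

Besides the Berry--Esseen theorem, we use two concentration results.

\begin{lemma}[Bernstein's inequality; see {\cite[Section 2.8]{BLM}}]\label{lem:bern}
Let $X_j\le y$ be independent, where $y>0$, and let $\varsigma^2=\sum_j\E X_j^2$. For $x>0$,
\[
\P\Big(\sum_j(X_j-\E X_j)>\varsigma\sqrt{2x}+yx\Big)\le e^{-x}.
\]
\end{lemma}

\begin{lemma}[{\cite[Corollary 3.12 and Remark 3.13]{BvH}}]\label{lem:BvH}
Let $X$ be a symmetric $n\times n$ matrix with independent centered entries on and above the diagonal. If $|X_{ij}|\le y$ and $\max_i\sum_j\E X_{ij}^2\le\varsigma^2$, then $\P(\|X\|>C\varsigma+t)\le n\exp(-t^2/(Cy^2))$ for $t\ge0$, where $C$ is an absolute constant.
\end{lemma}

The use of this bound for Laplacians goes back to \cite{Ban}. Since $\|\E W\|\le n|\E w|$, it shows that an array with $|w|\le y$ satisfies
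\begin{equation}\label{eq:norm}
\|W\|\le C(1+ya_n)\quad\text{whp}.
\end{equation}
In particular, $\|W\|=\oP(a_n)$ for a bounded array.

The next two lemmas are deterministic, and both amount to completing a square.

\begin{lemma}\label{lem:upper}
Let $H=\diag(h_i)-W$ with $W$ symmetric. Let $\mu<\nu$, $J=\{j:h_j>\mu\}$, and $S=\{j:h_j>\nu\}$. Suppose $(W^2)_{SS}\preceq\diag(c_i)_{i\in S}$. Then $H\preceq\diag(g_i)+2\|W_{JS}\|$, where
\[
g_i=h_i+\frac{c_i}{\nu-\mu}\quad(i\in S),\qquad g_i=\nu+\|W\|\quad(i\notin S).
\]
\end{lemma}

\begin{proof}
Write $x=y+z+z'$, with the three parts supported on $S$, $J\setminus S$, and $J^c$. Then
\begin{align*}
-x^\T Wx&=-(y+2z)^\T Wy-2z'^\T Wy-(z+z')^\T W(z+z')\\
&\le2\|W_{JS}\||x|^2+(\nu-\mu)|z'|^2+\frac{|Wy|^2}{\nu-\mu}+\|W\||z+z'|^2.
\end{align*}
Now use $|Wy|^2\le\sum_{i\in S}c_ix_i^2$ and add the inequality $\sum_ih_ix_i^2\le\sum_{i\in S}h_ix_i^2+\nu|z|^2+\mu|z'|^2$.
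\end{proof}

\begin{lemma}\label{lem:lower}
Let $H$ be symmetric, and let $I,U$ be disjoint index sets with $|I|=k$. If $H_{UU}\succeq-\mu$ and $t+\mu>0$, then
\[
\lambda_k(H)\ge\min\Big\{t,\ \lambda_k\Big(H_{II}+\frac{H_{IU}H_{UI}}{t+\mu}\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Call the right side $t'$. For $y\in\R^I$, let $x$ equal $y$ on $I$, $z=H_{UI}y/(t+\mu)$ on $U$, and zero elsewhere. Since $t'\le t$,
\begin{align*}
x^\T(H-t')x&\ge y^\T(H_{II}-t')y+2z^\T H_{UI}y-(t+\mu)|z|^2\\
&=y^\T\Big(H_{II}+\frac{H_{IU}H_{UI}}{t+\mu}-t'\Big)y\ge0.
\end{align*}
These vectors $x$ form a space of dimension $k$, so the min-max principle applies.
\end{proof}

\subsection{Resampling lemma}\label{sec:resample}
Let $\xi$ be an atom variable and $\zeta=\xi/\sqrt n$. Since $\E\xi^2<\infty$, we can choose $\tau=\tau_n\to0$ so slowly that $\tau\sqrt n\to\infty$ and
\begin{equation}\label{eq:tau}
\tau^{-2}\,\E\big[\xi^2\one_{\{\xi<-\tau\sqrt n\}}\big]\to0.
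\end{equation}
Let $y=y_n>0$ be a level such that
\begin{equation}\label{eq:y}
y\sqrt n\to\infty,\qquad\pi_+:=\P(\zeta>y)=o(n^{-3/2}),
\end{equation}
and put $\pi_-=\P(\zeta<-\tau)$.

Let $Z$ be a Wigner matrix with atom variable $\xi$. Independently, let $W$ be symmetric with zero diagonal and iid entries above it, distributed as $\zeta$ conditioned to lie in $[-\tau,y]$. Define
\[
A_{ij}=\begin{cases}W_{ij}&\text{if }Z_{ij}\in[-\tau,y],\\ Z_{ij}&\text{otherwise},\end{cases}\qquad R=A-W.
\]
Then $A$ is again a Wigner matrix with atom variable $\xi$. Let $\mathcal G^+$ and $\mathcal G^-$ be the sets of edges $ij$ with $Z_{ij}>y$ and $Z_{ij}<-\tau$, respectively. Let $V^+$ be the set of endpoints of $\mathcal G^+$, and $V$ that of $\mathcal G^+\cup\mathcal G^-$. These objects depend only on $Z$, so they are independent of $W$. The matrix $R$ vanishes off $\mathcal G^+\cup\mathcal G^-$, is negative on $\mathcal G^-$, and satisfies
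\begin{equation}\label{eq:R}
0<A_{ij}-y\le R_{ij}\le A_{ij}+1\qquad(ij\in\mathcal G^+).
\end{equation}

\begin{lemma}\label{lem:resample}
The matrix $W$ is an array, and it is regular if $y=O(1/a_n)$. Moreover, $n\pi_-\to0$, $\P(1\in V)\to0$, $\P(1\in V^+)\le n^{-1/2}$, and whp $\mathcal G^+$ is a matching.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, both $n\pi_-$ and $n\E[|\zeta|\one_{\{\zeta<-\tau\}}]$ tend to zero. By Cauchy--Schwarz, $n\E[\zeta\one_{\{\zeta>y\}}]\le\sqrt{n\pi_+}\to0$. As $\E\zeta=0$, this gives $n\E w\to0$. Dominated convergence gives $n\E w^2\to1$. It also gives \eqref{eq:regular}, whose left side is at most $2\E[\xi^2\min\{1,a_n|\xi|/\sqrt n\}]$. Finally, $\P(1\in V)\le n(\pi_++\pi_-)$ and $\P(1\in V^+)\le n\pi_+$, and the expected number of pairs of adjacent edges in $\mathcal G^+$ is at most $n^3\pi_+^2\to0$.
\end{proof}

\section{Largest entries of $D$}\label{sec:diag}

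Throughout this section $W$ is a regular array. We use the classical change of measure of Cram\'er and of Bahadur and Ranga Rao \cite{BR}. For sums of copies of a fixed variable, necessary and sufficient conditions for Gaussian moderate deviations are due to Amosova \cite{Amo}. We need to allow a non-Gaussian centering, and to control $s_i$ together with $h_i$.

Let $\Lambda(\theta)=n\log\E e^{\theta w}$. For $0\le\theta\le2a_n$ we have $\theta w\le2K$, so $|e^{\theta w}-1|\le C\min\{1,a_n|w|\}$. By \eqref{eq:regular}, $n\E[w^2e^{\theta w}]\to1$ uniformly in this range. Integrating in $\theta$ gives $\E[we^{\theta w}]=O(a_n/n)$ and $\E e^{\theta w}=1+O(a_n^2/n)$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda(0)=0,\qquad\Lambda'(0)=o(1),\qquad\sup_{0\le\theta\le2a_n}|\Lambda''(\theta)-1|\to0.
\end{equation}
In particular, Chernoff's bound with $\theta=t$ gives
\begin{equation}\label{eq:chernoff}
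\P(h_1>t)\le n^{-c^2+o(1)}\qquad\text{if }t/a_n\to c\in(0,2).
\end{equation}
Put $\ell_n=\log n-\log(a_n\sqrt{2\pi})$, and define $\theta_n>0$ and $u_n$ by
\begin{equation}\label{eq:un}
u_n=\Lambda'(\theta_n),\qquad\theta_nu_n-\Lambda(\theta_n)=\ell_n.
\end{equation}
Since $\theta\Lambda'(\theta)-\Lambda(\theta)=\int_0^\theta t\Lambda''(t)\,dt$, \eqref{eq:Lambda} shows that there is a unique solution, and that $\theta_n\sim u_n\sim a_n$.

\begin{proposition}\label{prop:poisson}
For fixed $k$, the vector $(a_n(h_{(j)}-u_n))_{j\le k}$ converges in distribution to $(-\log\Gamma_j)_{j\le k}$.
\end{proposition}

We first treat a single row.

\begin{lemma}\label{lem:row}
Fix an integer $m\ge1$, $x\in\R$, and $\delta>0$. Let $w^{(1)},\dots,w^{(n-m)}$ be independent copies of $w$, let $\tilde h$ be their sum, and let $\tilde s$ be the sum of their squares. Then
\begin{gather}
n\,\P(\tilde h>u_n+x/a_n)\to e^{-x},\label{eq:row1}\\
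n\,\P\big(\tilde h+2\tilde s/a_n>u_n+x/a_n,\ |\tilde s-1|>\delta\big)\to0.\label{eq:row2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Q$ be the measure under which the summands are iid, each with density $e^{\theta_nw}/\E e^{\theta_nw}$ with respect to its original law. By \eqref{eq:un}, for every event $\mathcal F$,
\begin{equation}\label{eq:tilt}
n\,\P(\mathcal F)=(1+o(1))\,a_n\sqrt{2\pi}\ \E_\Q\big[e^{-\theta_n(\tilde h-u_n)}\one_{\mathcal F}\big].
\end{equation}
Since $a_nw\le K$ and $\theta_n\sim a_n$, we have $|a_nw|^je^{\theta_nw}\le C\min\{1,a_n|w|\}$ for $j=1,2$. Thus \eqref{eq:regular} gives
\begin{equation}\label{eq:tiltmom}
n\E_\Q w^2\to1,\qquad n\E_\Q|w|^3=o(a_n^{-1}),\qquad n\E_\Q w^4=o(a_n^{-2}).
\end{equation}

Under $\Q$, the variable $\tilde h-u_n$ has mean $-mu_n/n$ and variance $\varsigma^2\to1$. By \eqref{eq:tiltmom} and the Berry--Esseen theorem, its distribution function is uniformly within $o(1/a_n)$ of that of $N(0,\varsigma^2)$. The function $t\mapsto e^{-\theta_nt}\one_{\{t>x/a_n\}}$ has total variation $O(1)$. So for $\mathcal F=\{\tilde h>u_n+x/a_n\}$, the expectation in \eqref{eq:tilt} equals
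\[
\int_{x/a_n}^\infty e^{-\theta_nt}\,\frac{e^{-t^2/(2\varsigma^2)}}{\varsigma\sqrt{2\pi}}\,dt+o(a_n^{-1})=\frac{e^{-x}+o(1)}{a_n\sqrt{2\pi}}.
\]
This proves \eqref{eq:row1}.

On the event in \eqref{eq:row2} we have $e^{-\theta_n(\tilde h-u_n)}\le Ce^{4\tilde s}$. As $|w|\le1$, we have $\E_\Q e^{8\tilde s}\le(1+C\E_\Q w^2)^n=O(1)$. By \eqref{eq:tiltmom} and Chebyshev's inequality, $\Q(|\tilde s-1|>\delta)=o(a_n^{-2})$. Cauchy--Schwarz now bounds the expectation in \eqref{eq:tilt} by $o(1/a_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
As in \cite{CLO2}, we condition on the shared entries and compute factorial moments. Fix $m$ and $x_1,\dots,x_m$. Let $F_n(x)$ be the left side of \eqref{eq:row1}, and let $Y_i=a_n\sum_{j\le m}W_{ij}$. Conditioning on the upper left $m\times m$ block gives
\[
n^m\,\P\big(h_i>u_n+x_i/a_n\text{ for all }i\le m\big)=\E\prod_{i\le m}F_n(x_i-Y_i).
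\]
The functions $F_n$ are nonincreasing, so they converge to $e^{-x}$ locally uniformly. Also $Y_i\le mK$ and $Y_i\to0$ in probability. By bounded convergence, the limit is $\prod_ie^{-x_i}$.

Now count the points $a_n(h_i-u_n)$ in finitely many disjoint intervals $(x,x']$ with $x'\le\infty$. By exchangeability and inclusion-exclusion, the joint factorial moments of these counts converge to those of independent Poisson variables with means $e^{-x}-e^{-x'}$. Hence the counts converge jointly in distribution. This suffices, because $a_n(h_{(j)}-u_n)\le x$ exactly when $(x,\infty)$ contains fewer than $j$ points.
\end{proof}

The last lemma of this section compares $u_n$ with the Gaussian centering.

\begin{lemma}\label{lem:center}
Let $\Delta(\theta)=\theta^2/2-\Lambda(\theta)$ and $\theta_n'=\sqrt{2\ell_n}$. Then $\theta_n'=b_n'+o(1/a_n)$ and
\[
\frac{\Delta(\theta_n')}{\theta_n'}\le\theta_n'-u_n\le\frac{\Delta(\theta_n)}{\theta_n}.
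\]
\end{lemma}

\begin{proof}
The first claim follows from $2\ell_n=a_n^2-\log(4\pi\log n)$. By \eqref{eq:un} and the convexity of $\Lambda$, for all $\theta>0$,
\[
u_n\le\frac{\ell_n+\Lambda(\theta)}\theta=\frac{\ell_n}\theta+\frac\theta2-\frac{\Delta(\theta)}\theta,
\]
with equality at $\theta_n$. Also $\ell_n/\theta+\theta/2\ge\theta_n'$, with equality at $\theta_n'$. Take $\theta=\theta_n'$ and then $\theta=\theta_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:k}}\label{sec:proof}

\subsection{From the diagonal to the eigenvalues}
We isolate the properties of $W$ that are needed, so that the argument also applies to graphs of logarithmic degree.

\begin{definition}
Let $v=v_n\asymp a_n$, and let $s\ge0$ be a constant. A bounded array has \emph{edge parameters} $(v,s)$ if the following hold for all fixed $k\ge1$ and $\delta>0$.
\begin{enumerate}[label=(E\arabic*)]
\item $h_{(k)}/v\to1$ in probability, and there is $\eps>0$ with $\P(h_1>(1-\eps)v)\le n^{-1+\delta}$.
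\item Whp, every $i$ with $h_i+2s_i/v\ge h_{(k)}$ satisfies $|s_i-s|\le\delta$.
\item $\sum_jW_{i_kj}^2\one_{\{h_j<-\delta v\}}\to0$ in probability.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:edge}
A regular array has edge parameters $(a_n,1)$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:poisson} and \eqref{eq:chernoff} give (E1). Let $t=u_n-M/a_n$. By Proposition \ref{prop:poisson}, $\lim_n\P(h_{(k)}\le t)$ tends to zero as $M\to\infty$, so we may fix $M$ and work on the event $h_{(k)}>t$. Then (E2) follows from \eqref{eq:row2} and a union bound.

For (E3), note that $W_{ij}$, $h_i-W_{ij}$, and $h_j-W_{ij}$ are independent when $i\neq j$. If $\tilde h$ is a sum of $n-2$ copies of $w$, then
\[
\E\sum_{i,j}W_{ij}^2\one_{\{h_i>t,\,h_j<-\delta a_n\}}\le n^2\,\E w^2\ \P(\tilde h>t-K/a_n)\ \P(\tilde h<1-\delta a_n).
\]
The first probability is $O(1/n)$ by \eqref{eq:row1}, and the second is $o(1)$ by Chebyshev's inequality.
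\end{proof}

\begin{proposition}\label{prop:compare}
Let $W$ be a bounded array with edge parameters $(v,s)$. Let $V^+\subset V\subset[n]$ be random sets, jointly independent of $W$, with
\[
\max_i\P(i\in V)\to0,\qquad\max_i\P(i\in V^+)\le n^{-1/2}.
\]
Let $R$ be a random symmetric matrix with zero diagonal whose rows outside $V$ vanish. Suppose that $r_i:=\sum_j(R_{ij})_+$ vanishes outside $V^+$ and that $\max_ir_i=\oP(a_n)$. Put $L=L_{W+R}$. Then for fixed $k\geq1$ and $\eta>0$, whp:
\begin{enumerate}
\item $L\preceq\diag\big(\max\{h_i,h_{(k)}\}\big)+(s+\eta)/v$;
\item $\lambda_k(L)\ge h_{(k)}+(s-\eta)/v$;
\item $L_{ii}=h_i$ for $i\in\{i_1,\dots,i_k\}$, and $L_{ii}\le h_{(k)}$ for all other $i$.
\end{enumerate}
In particular, $\lambda_k(L)=h_{(k)}+s/v+\oP(1/a_n)$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1/4)$, small in terms of $\eta$ and $s$. By Lemma \ref{lem:bern}, there is $c\in(0,1/2)$ with $\P(h_1>\delta v/2)\le n^{-c}$. By (E1), there is $\eps\in(0,\delta)$ with $\P(h_1>(1-2\eps)v)\le n^{-1+c/2}$. Put
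\[
\mu=\delta v,\qquad\nu=(1-\eps)v,\qquad J=\{j:h_j>\mu\},\qquad S=\{j:h_j>\nu\}.
\]
Since $|w|\le1$ and $v\to\infty$, a sum $\tilde h$ of $n-m$ copies of $w$, with $m\geq1$ fixed, satisfies
\begin{equation}\label{eq:tails}
\P(\tilde h>\mu-m)\le n^{-c},\qquad\P(\tilde h>\nu-m)\le n^{-1+c/2}\le n^{-3/4}.
\end{equation}
Let $I=\{i_1,\dots,i_k\}$. By independence, $\E|I\cap V|\to0$ and $\E|S\cap V^+|\le n^{-1/4}$. Together with (E1), this shows that whp
\begin{equation}\label{eq:sets}
h_{(k)}>(1-\eps/2)v,\qquad I\subset S,\qquad I\cap V=\emptyset,\qquad S\cap V^+=\emptyset.
\end{equation}
Part (c) follows: $L_{ii}=h_i$ outside $V$, and $L_{ii}\le h_i+r_i$ for all $i$, where $r_i=0$ on $S$ and $h_i+r_i\le\nu+\oP(v)$ off $S$.

\smallskip
\emph{The entries between $S$ and $J$ are negligible.} The independence of $W_{ij}$, $h_i-W_{ij}$, and $h_j-W_{ij}$, together with \eqref{eq:tails}, gives
\begin{equation}\label{eq:JS}
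\E\sum_{i\in S,\,j\in J}W_{ij}^2\le n^2\,\E w^2\cdot n^{-1+c/2}\cdot n^{-c}\le2n^{-c/2}.
\end{equation}
In particular, $2\|W_{JS}\|\le\delta/v$ whp.

\smallskip
\emph{The rows indexed by $S$ are almost orthogonal.} Let $X=(W_{1j})_{j\ge3}$ and $Y=(W_{2j})_{j\ge3}$. These vectors are iid, and $(W^2)_{12}=X^\T Y$. Let $\chi(X)$ be the indicator of $\sum_jX_j>\nu-1$, and put $M=\E[\chi(X)XX^\T]$. Then
\[
\E\big[\one_{\{1,2\in S\}}\big((W^2)_{12}\big)^2\big]\le\E\big[\chi(X)\chi(Y)(X^\T Y)^2\big]=\tr M^2.
\]
The matrix $M$ is positive semidefinite and invariant under permutations of the coordinates. So the constant vector is an eigenvector, and the other $n-3$ eigenvalues are equal. Since $\E(\sum_jX_j)^4=O(1)$, Cauchy--Schwarz and \eqref{eq:tails} bound the eigenvalue of the constant vector:
\[
\frac1{n-2}\,\E\Big[\chi(X)\Big(\sum_jX_j\Big)^2\Big]\le Cn^{-11/8}.
\]
Removing $X_j$ from the sum that defines $\chi$ gives $\E[\chi(X)X_j^2]\le n^{-3/4}\E w^2$, so $\tr M\le2n^{-3/4}$. Therefore
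\[
\tr M^2\le Cn^{-11/4}+\frac{(\tr M)^2}{n-3}\le Cn^{-5/2}.
\]
Summing over pairs, the off-diagonal part of $(W^2)_{SS}$ has expected squared Hilbert--Schmidt norm $O(n^{-1/2})$. Hence whp
\begin{equation}\label{eq:gram}
\big\|(W^2)_{SS}-\diag(s_i)_{i\in S}\big\|\le\delta.
\end{equation}

\smallskip
\emph{Proof of (a).} By \eqref{eq:form}, $L_R\preceq2\diag(r_i)$. Apply Lemma \ref{lem:upper} to $L_W$ with $c_i=s_i+\delta$. Since $r_i=0$ on $S$, we find that whp $L\preceq\diag(g_i')$, where
\[
g_i'=h_i+\frac{s_i+\delta}{(1-2\delta)v}+\frac\delta v\quad(i\in S),\qquad g_i'=\nu+\|W\|+\frac\delta v+2r_i\quad(i\notin S).
\]
By \eqref{eq:norm} and \eqref{eq:sets}, whp $g_i'\le h_{(k)}$ for all $i\notin S$. If $i\in S$ and $h_i+2s_i/v<h_{(k)}$, then $g_i'\le h_{(k)}+3\delta/v$. For the remaining $i\in S$, (E2) gives $s_i\le s+\delta$, so $g_i'\le h_i+(s+\eta)/v$ when $\delta$ is small. This proves (a).

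\smallskip
\emph{Proof of (b).} Let $U=\{j\notin I\cup V:h_j\ge-\delta v\}$. We claim that
\begin{equation}\label{eq:lost}
\sum_{i\in I}\sum_{j\notin U}W_{ij}^2=\oP(1).
\end{equation}
The terms with $j\in I$ are covered by \eqref{eq:JS}, and those with $h_j<-\delta v$ by (E3). Given $W$, the sum over $j\in V$ has expectation at most $\max_j\P(j\in V)\sum_{i\in I}s_i$, which is $\oP(1)$ by (E2). This proves \eqref{eq:lost}.

On the event \eqref{eq:sets}, the matrices $L$ and $L_W$ agree on $(I\cup U)\times(I\cup U)$. So by \eqref{eq:JS} and \eqref{eq:norm}, whp $L_{II}\succeq h_{(k)}-\delta/v$ and $L_{UU}\succeq-2\delta v$. By \eqref{eq:gram}, \eqref{eq:lost}, and (E2), whp
\[
L_{IU}L_{UI}=(W^2)_{II}-W_{IU^c}W_{U^cI}\succeq s-3\delta.
\]
Lemma \ref{lem:lower} with $t=(1+\delta)v$ now gives
\[
\lambda_k(L)\ge\min\Big\{(1+\delta)v,\ h_{(k)}-\frac\delta v+\frac{s-3\delta}{(1+3\delta)v}\Big\}.
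\]
By (E1), whp the second term is the smaller one. This proves (b) when $\delta$ is small.
\end{proof}

\subsection{Completion of the proof}
Assume \eqref{eq:right}, and use the construction of Section \ref{sec:resample} with $y=n^{-1/10}$. Then $\pi_+=o(n^{-8/5}\log^2n)$, so \eqref{eq:y} holds and $W$ is regular. By \eqref{eq:R} and \eqref{eq:right}, for every $\eps>0$,
\begin{equation}\label{eq:r}
\P(r_1>\eps a_n)\le(n\pi_+)^2+n\,\P\big(\xi>\sqrt n(\eps a_n-1)\big)=o(1/n).
\end{equation}
So $\max_ir_i=\oP(a_n)$. By Lemmas \ref{lem:resample} and \ref{lem:edge}, Proposition \ref{prop:compare} applies to $L=L_A$ with $(v,s)=(a_n,1)$.

\begin{proof}[Proof of Theorem \ref{thm:k}(a) and (b)]
Proposition \ref{prop:compare} gives $D_{(k)}=h_{(k)}$ whp, and hence (a). By Proposition \ref{prop:poisson}, part (b) holds with $u_n$ in place of $q_n$. It remains to show that
\begin{equation}\label{eq:qu}
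a_n(q_n-u_n)\to0.
\end{equation}
Fix $x\in\R$ and let $t=u_n+x/a_n$. By the independence of $W$ and $(V,V^+)$,
\begin{align*}
\P(1\notin V)\,\P(h_1>t)&\le\P(D_{11}>t)\\
&\le\P(h_1>t)+\P(r_1>a_n/4)+\P(1\in V^+)\,\P(h_1>t-a_n/4).
\end{align*}
By \eqref{eq:chernoff}, the last product is at most $n^{-1/2-9/16+o(1)}=o(1/n)$. Thus \eqref{eq:row1} and \eqref{eq:r} give $n\P(D_{11}>t)\to e^{-x}$ for every $x$, which implies \eqref{eq:qu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}(c)]
Whp the $k+1$ largest eigenvalues are distinct, as are $h_{(1)},\dots,h_{(k+1)}$. In particular, whp $j_k=i_k$ by Proposition \ref{prop:compare}(c). Let $P_k$ be the orthogonal projection onto the top $k$ eigenvectors, and let $Q_k$ be the coordinate projection onto $\{i_1,\dots,i_k\}$. Bound $\tr(L_AP_k)=\sum_{m\le k}\lambda_m(L_A)$ from above by Proposition \ref{prop:compare}(a), with $k+1$ in place of $k$, and from below by Proposition \ref{prop:compare}(b). For every $\eta>0$, this gives whp
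\[
\sum_{m\le k}\big(h_{(m)}-h_{(k+1)}\big)\big(1-(P_k)_{i_mi_m}\big)\le\frac{2k\eta}{a_n}.
\]
The gap $a_n(h_{(k)}-h_{(k+1)})$ converges in distribution to a strictly positive variable. Therefore
\[
\tr(P_k-Q_k)^2=2\sum_{m\le k}\big(1-(P_k)_{i_mi_m}\big)=\oP(1).
\]
The same holds for $k-1$, with $P_0=Q_0=0$. Since $\phi_k\phi_k^\T=P_k-P_{k-1}$, we get $\phi_k(i_k)^2=1-\oP(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}(d)]
For $t\ge0$, let $\psi(t)=1-t+t^2/2-e^{-t}$, so that $\psi(t)\asymp t^2\min\{1,t\}$. Let $\theta\sim a_n$, so that $\theta y\le1$. Considering separately the cases $\zeta\le0$, $0<\zeta\le y$, and $\zeta>y$, we get
\[
e^{\theta\zeta}\one_{\{\zeta\le y\}}=1+\theta\zeta+\tfrac12\theta^2\zeta^2-\psi(\theta\zeta_-)+O(y^{-3}\zeta_+^3).
\]
Condition \eqref{eq:right} implies $\E\xi_+^3<\infty$, so the error term has expectation $O(n^{-6/5})$. Discarding the event $\zeta<-\tau$ and dividing by $1-\pi_+-\pi_-$ change the expectation by $o(1/n)$. Hence
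\[
\E e^{\theta w}=1+\frac{\theta^2}{2n}-\E\psi(\theta\zeta_-)+o(1/n),
\]
and so $\Delta(\theta)=n\E\psi(\theta\zeta_-)+o(1)$. With $x_n=\sqrt n/a_n$, we have
\[
n\E\psi(\theta\zeta_-)\asymp\omega_n:=(\log n)\,\E\big[\xi_-^2\min\{1,\xi_-/x_n\}\big].
\]
By Lemma \ref{lem:center} and \eqref{eq:qu}, $a_n(q_n-b_n')\to0$ if and only if $\omega_n\to0$. Finally,
\[
\E\big[\xi^2\one_{\{\xi<-x_n\}}\big]\le\frac{\omega_n}{\log n}\le x_n^{-1/2}+\E\big[\xi^2\one_{\{\xi<-\sqrt{x_n}\}}\big].
\]
Since $\log x_n\sim\frac12\log n$ and $\E[\xi^2\one_{\{\xi<-x\}}]$ is monotone in $x$, the convergence $\omega_n\to0$ is equivalent to \eqref{eq:left}.
\end{proof}

\section{Proofs of Theorems \ref{thm:any} and \ref{thm:heavy}}\label{sec:nec}

Let $M_1\ge M_2\ge\cdots$ be the entries $A_{ij}$, $i<j$, in decreasing order. Both theorems rest on the following first-order estimate.

\begin{proposition}\label{prop:first}
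Let $T_n\ge a_n$. Suppose that, along some sequence of $n$, for every $\gamma\in(0,1/10)$ we eventually have
\begin{equation}\label{eq:potter}
\P\big(\xi>n^{1/2-\gamma}T_n\big)\le n^{-2+5\gamma}.
\end{equation}
Then $\lambda_k(L_A)=\max\{a_n,2M_k\}+\oP(T_n)$ along this sequence, for each fixed $k$.
\end{proposition}

\begin{proof}
Fix $\gamma$ and use the construction of Section \ref{sec:resample} with $y=n^{-\gamma}T_n$, which satisfies \eqref{eq:y}. By \eqref{eq:norm}, $\|W\|=\oP(T_n)$. We work on the event that $\mathcal G^+$ is a matching.

\smallskip
\emph{Upper bound.} Apply Lemma \ref{lem:bern} with $x=\log n+\log\log n$ and with $x=8\gamma\log n$. Since $V^+$ is independent of $W$ and $\E|V^+|\le n^{5\gamma}$, union bounds give whp
\[
h_{(1)}\le a_n+o(T_n),\qquad\max_{i\in V^+}h_i\le3\sqrt\gamma\,a_n+o(T_n).
\]
Let $R^+$ be the entrywise positive part of $R$. By \eqref{eq:form}, $L_A\preceq\diag(h_i)+L_{R^+}+\|W\|$. The matrix $L_{R^+}$ is supported on $V^+\times V^+$. Its nonzero eigenvalues are the numbers $2R_{ij}\le2A_{ij}+2$ with $ij\in\mathcal G^+$. Treating the blocks $V^+$ and $[n]\setminus V^+$ separately, we obtain
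\[
\lambda_k(L_A)\le\max\{a_n,2M_k\}+3\sqrt\gamma\,T_n+\oP(T_n).
\]
As $\gamma$ is arbitrary, this is the required upper bound.

\smallskip
\emph{Lower bound by $a_n$.} Whp $I=\{i_1,\dots,i_k\}$ avoids $V$. Restricting $L_A$ to $I$ then gives $\lambda_k(L_A)\ge h_{(k)}-\|W\|$. By passing to subsequences, we may assume that $T_n/a_n$ is either bounded or tends to infinity. In the first case $W$ is regular, so $h_{(k)}=a_n+\oP(a_n)$. In the second, $a_n=o(T_n)$ and $h_{(k)}\ge\min_{i\le k}h_i=\OP(1)$. In both cases $\lambda_k(L_A)\ge a_n-\oP(T_n)$.

\smallskip
\emph{Lower bound by $2M_k$.} If $M_k\le y$, the previous bound suffices, since $y=o(T_n)$. Otherwise $\mathcal G^+$ has at least $k$ edges. Let $U$ be the set of endpoints of the $k$ heaviest ones. As $U$ depends only on $Z$, we have $\max_{i\in U}|h_i|=\OP(1)$. Given $\mathcal G^+$ and its weights, the probability that $\mathcal G^-$ meets $U$ is $O(kn\pi_-)=o(1)$. If it does not, then $(L_R)_{UU}$ is a direct sum of $k$ blocks of size two, each with an eigenvalue $2R_{ij}\ge2M_k-2y$. Restricting $L_A$ to $U$ gives $\lambda_k(L_A)\ge2M_k-\oP(T_n)$.
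\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Take $T_n=\max\{a_n,t_n\}=O(t_n)$. Since $\alpha\le4$ and $n^{1/2-\gamma}t_n\to\infty$, Potter's bounds for regularly varying functions give $\P(\xi>n^{1/2-\gamma}t_n)\le Cn^{-2+9\gamma/2}$. So \eqref{eq:potter} holds. By classical extreme value theory for iid variables \cite[Proposition 3.21]{Res}, $(2M_j/t_n)_{j\le k}$ converges in distribution to $(\Gamma_j^{-1/\alpha})_{j\le k}$. Now apply Proposition \ref{prop:first}.
\end{proof}

For an arbitrary atom variable, \eqref{eq:potter} is not known in advance. We will derive it from the concentration of $\lambda_1$ in smaller dimensions, using the next lemma.

\begin{lemma}\label{lem:entry}
If $T_n\to\infty$ and $\P(\lambda_1(L_A)>2T_n)\to0$, then $n^2\,\P(\xi>3\sqrt n\,T_n)\to0$.
\end{lemma}

\begin{proof}
Order the pairs $i<j$, and condition on the event that $ij$ is the first pair with $A_{ij}>3T_n$. The other entries remain independent. Each is distributed as $\zeta$, or as $\zeta$ conditioned on $\zeta\le3T_n$. We have $\P(\zeta>3T_n)\le1/2$ and $\E[\zeta\one_{\{\zeta>3T_n\}}]\le1/(3nT_n)$. So each of these entries has mean at most $1/n$ in absolute value and second moment at most $2/n$. Thus $D_{ii}-A_{ij}$ has conditional second moment at most $3$. Since $\lambda_1(L_A)\ge D_{ii}$,
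\[
\P(\lambda_1(L_A)>2T_n)\ge(1-3T_n^{-2})\,\P(M_1>3T_n).
\]
Hence $\P(M_1>3T_n)\to0$, which by independence is equivalent to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Theorem \ref{thm:k} shows that (a) implies (b).

Assume (b). Since $0$ is an eigenvalue of $L_A$, we have $\alpha_n(\lambda_1(L_A)-\beta_n)\ge-\alpha_n\beta_n$. The Gumbel law is unbounded below, so $\alpha_n\beta_n\to\infty$. This gives (c).

Assume (c), and put $T_n=\max\{a_n,\beta_n\}$. By Lemma \ref{lem:entry},
\begin{equation}\label{eq:epsn}
\eps_n:=n^2\,\P(\xi>3\sqrt n\,T_n)\to0.
\end{equation}
We claim that $\rho_n=T_n/a_n$ is bounded. If not, let $n\to\infty$ along the integers with $\rho_n=\max_{2\le m\le n}\rho_m$. Along this sequence $\rho_n\to\infty$, so eventually $T_n=\beta_n$. Also $T_m\le T_n$ for $2\le m\le n$, and therefore
\[
\P(\xi>3\sqrt m\,T_n)\le\eps_m/m^2\qquad(2\le m\le n).
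\]
The choice $m=\lfloor n^{1-2\gamma}/9\rfloor$ gives \eqref{eq:potter}. The choice $m=\lfloor\delta^2n/9\rfloor$ gives $\P(M_1>\delta T_n)\to0$ for each $\delta\in(0,1)$. As $a_n=o(T_n)$, Proposition \ref{prop:first} yields $\lambda_1(L_A)=\oP(\beta_n)$ along this sequence. This contradicts (c) and proves the claim.

Now \eqref{eq:epsn} gives $n^2\P(\xi>z_n)\to0$, where $z_n=C\sqrt{n\log n}$ with a large constant $C$. For $z_n\le x\le z_{n+1}$ we have $x^4/\log^2x\asymp n^2$ and $\P(\xi>x)\le\P(\xi>z_n)$. This proves \eqref{eq:right}.
\end{proof}

\section{Proof of Theorem \ref{thm:ER}}\label{sec:ER}

Let $B$ be the adjacency matrix of $G(n,p)$, let $d_i$ be the degree of $i$, and put $W_{ij}=(p-B_{ij})/\sigma$ for $i\ne j$. Since $|w|\le1/\sigma=O(1/a_n)$, this is a bounded array. Direct computation gives
\begin{equation}\label{eq:hs}
h_i=\frac{(n-1)p-d_i}\sigma,\qquad s_i=1-\frac1n+\frac{(2p-1)h_i}\sigma.
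\end{equation}
On the orthogonal complement of the constant vector, $L_n=np-\sigma L_W$. As $L_n\succeq0$, it follows that
\begin{equation}\label{eq:transfer}
\lambda_{n-k}(L_n)=np-\sigma\lambda_k(L_W)\qquad\text{whenever }\lambda_k(L_W)>0.
\end{equation}

\begin{lemma}\label{lem:ERedge}
Every subsequence has a further subsequence along which $W$ has edge parameters $(v,s)$ with $s=1+(2p-1)v/\sigma+o(1)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma^2/\log n\to b\in(0,\infty]$. If $b=\infty$, then $W$ is regular and $a_n/\sigma\to0$, so Lemma \ref{lem:edge} applies.

Let $b<\infty$. We may assume that either $p\to0$, in which case $b\ge1$, or $p\to1$. Let $Y_i=d_i$ in the first case and $Y_i=n-1-d_i$ in the second. Then $Y_i$ is binomial with mean $(1+o(1))\sigma^2$. Put $f(x)=x\log x-x+1$, with $f(0)=1$. Let $s$ be the solution of $bf(s)=1$ that lies in $[0,1)$ in the first case and in $(1,\infty)$ in the second. Put $v=\sigma|1-s|$. The stated relation between $s$ and $v$ then holds.

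Let $m\sim x\sigma^2$ be an integer, where $x>0$ and $x\ne1$. Stirling's formula gives $\P(Y_1=m)=n^{-bf(x)+o(1)}$, and Chernoff's bound gives the same upper estimate for the tail beyond $m$. Conditioning on the edge $12$ shows that $\P(Y_1=Y_2=m)\sim\P(Y_1=m)^2$. So if $bf(x)<1$, Chebyshev's inequality shows that whp at least $k$ of the $Y_i$ equal $m$. If $bf(x)>1$, then whp none lies beyond $m$. These facts, the continuity of $f$, and the bound $Y_i\ge0$ when $s=0$ give (E1).

Suppose $h_i+2s_i/v\ge h_{(k)}$. By \eqref{eq:hs}, $(1+O(a_n^{-2}))h_i\ge h_{(k)}-2/v$, and also $h_i\le h_{(1)}$. So $h_i/v=1+\oP(1)$ uniformly over such $i$, and \eqref{eq:hs} gives (E2).

Finally, $|w|=O(1/a_n)$, so Lemma \ref{lem:bern} also gives $\P(h_1<-\delta v/2)\le n^{-c}$ for some $c>0$. The computation \eqref{eq:JS}, with $J$ replaced by $\{j:h_j<-\delta v\}$, then proves (E3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
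For (a), it suffices to work along a subsequence given by Lemma \ref{lem:ERedge}. Proposition \ref{prop:compare} with $R=0$ and $V=\emptyset$, together with \eqref{eq:hs} and \eqref{eq:transfer}, gives
\begin{equation}\label{eq:ERexp}
\lambda_{n-k}(L_n)=d_{(k)}+p-\sigma s/v+\oP(\sigma/a_n).
\end{equation}
By (E1), $np-d_{(k)}=(1+\oP(1))\sigma v$. Hence
\[
\frac{\sigma s}v=\frac{\sigma^2}{np-d_{(k)}}+2p-1+\oP(\sigma/a_n).
\]
Substituting this in \eqref{eq:ERexp} proves (a).

If $\sigma^2/\log n\to\infty$, then $W$ is regular. Propositions \ref{prop:poisson} and \ref{prop:compare} then give the Gumbel law with $\beta_n=np-\sigma(u_n+1/a_n)$. Otherwise there is a subsequence along which $\sigma/a_n$ tends to a positive constant and \eqref{eq:ERexp} holds. Along it, $\lambda_{n-1}(L_n)$ is within $\oP(1)$ of a deterministic translate of $\mathbb Z$. So $\frac{a_n}\sigma(\beta_n-\lambda_{n-1}(L_n))$ cannot have a continuous limit law. This proves (b).

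For (c), we may assume by (b) that $\sigma^2/\log n\to\infty$. The choice $\beta_n=np-\sigma b_n$ is then valid exactly when $a_n(u_n-b_n')\to0$. We have $n\E w^3=(2p-1)/\sigma$ and $n\E w^4\le\sigma^{-2}$. So for $\theta\sim a_n$, Taylor expansion gives
\[
\Delta(\theta)=\frac{(1-2p)\theta^3}{6\sigma}+O\Big(\frac{\theta^4}{\sigma^2}\Big)=\big(1-2p+o(1)\big)\frac{a_n^3}{6\sigma}.
\]
By Lemma \ref{lem:center},
\[
a_n(b_n'-u_n)=\big(1-2p+o(1)\big)\frac{a_n^3}{6\sigma}+o(1).
\]
This tends to zero if $\sigma^2/\log^3n\to\infty$. If instead $\sigma^2=O(\log^3n)$ along a subsequence, then $|1-2p|\to1$ along it, and the expression stays away from zero. This proves (c).
\end{proof}

\end{document}
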